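\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{{\bf d}}

\begin{document}

\title[Odd Chern numbers via Stokes' theorem]{The index theorem for non-commutative odd Chern numbers via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short, self-contained proof is given of the theorem of Prodan and Schulz-Baldes which identifies the odd Chern number of a covariant family of unitaries on $\mathbb Z^d$ with the index of a Toeplitz operator. It rests on the fact that the symbol $\bm x/|\bm x|$ of the Dirac phase is a gradient. The index density is therefore a sum of Jacobians, and Stokes' theorem turns the index into a boundary term at infinity, which is the Chern number. All odd dimensions, magnetic fields and the mobility gap regime are covered, as is the Sobolev version of the theorem.
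\end{abstract}

\maketitle

\section{Introduction}

On the circle, the Noether-Gohberg-Krein theorem computes the index of a Toeplitz operator from the winding number of its symbol. For a unitary-valued function $U$ on a torus of odd dimension $d=2m+1$, the winding number is replaced by the odd Chern number, a multiple of $\int \tr\,(U^{-1}\dd U)^d$. Prodan and Schulz-Baldes \cite{PS1} proved the corresponding index theorem for disordered systems, where no torus is available. This note gives a simpler proof of their result.

Let $T$ be an ergodic, measure preserving action of $\mathbb Z^d$ on a probability space $(\Omega,\mathbb P)$, with expectation $\EE$. Let $U=\{U_\omega\}_{\omega\in\Omega}$ be a family of unitaries on $\ell^2(\mathbb Z^d,\mathbb C^N)$ which is covariant under magnetic translations (see Section~\ref{Setting}). Its matrix elements $U_\omega(\bm x,\bm y)=\langle \bm x|U_\omega|\bm y\rangle$ are $N\times N$ matrices, and their norms are assumed to obey
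\begin{equation}
\label{Co}
\EE\,|U_\omega(\bm x,\bm y)|\;\leq\;C\,e^{-\lambda|\bm x-\bm y|}\;,
\qquad \bm x,\bm y\in\mathbb Z^d\;,
\end{equation}
for some $C,\lambda>0$. In terms of the position operators $\bm X=(X_1,\ldots,X_d)$, the odd Chern number is
\begin{equation}
\label{Chern}
\Ch_d(U)\;=\;\frac{\imath\,(\imath\pi)^m}{d!!}\sum_{\rho\in\mathcal S_d}(-1)^\rho\;
\EE\;\tr_N\,\langle\bm 0|\prod_{j=1}^d\big(\imath\,U_\omega^*[U_\omega,X_{\rho_j}]\big)|\bm 0\rangle\;.
\end{equation}

Next, let $\bm\sigma=(\sigma_1,\ldots,\sigma_d)$ be anticommuting self-adjoint unitaries on $\mathbb C^{2^m}$, that is, an irreducible representation of the Clifford algebra. Their product is a scalar $\kappa=\pm\imath^m$. The sign is an orientation, and it is fixed by
\begin{equation}
\label{Orientation}
\sigma_1\cdots\sigma_d\;=\;\kappa\,{\bf 1}\;,\qquad \kappa\;=\;\imath^{\,3m+2}\;.
\end{equation}
For $d=3$ one can take the Pauli matrices. With the notation $\widehat{\bm v}=\bm v/|\bm v|$, the Dirac phase and the Hardy projection with shift $\bm\xi\in\mathbb R^d\setminus\mathbb Z^d$ are
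$$
F_{\bm\xi}\;=\;\bm\sigma\cdot\widehat{\bm X+\bm\xi}\;,\qquad
E_{\bm\xi}\;=\;\tfrac12({\bf 1}+F_{\bm\xi})\;.
$$
They act on $\mathcal H=\mathbb C^{2^m}\otimes\ell^2(\mathbb Z^d,\mathbb C^N)$, where $U_\omega$ stands for ${\bf 1}\otimes U_\omega$. The index is $\Ind(K)=\dim\Ker(K)-\dim\Ker(K^*)$.

\begin{theorem}[\cite{PS1}]
\label{Main}
Suppose that $d$ is odd and that the covariant family of unitaries $U$ obeys {\rm \eqref{Co}}. Then, for $\mathbb P$-almost every $\omega$ and every $\bm\xi\in\mathbb R^d\setminus\mathbb Z^d$, the operator $E_{\bm\xi}U_\omega E_{\bm\xi}$ is Fredholm on $E_{\bm\xi}\mathcal H$ and
$$
\Ind(E_{\bm\xi}U_\omega E_{\bm\xi})\;=\;\Ch_d(U)\;.
$$
\end{theorem}

The theorem owes its interest to topological insulators of the chiral unitary class. Their Fermi unitary obeys \eqref{Co} when the Fermi level lies in a mobility gap, so that $\Ch_d(U)$ is an integer phase label even at strong disorder \cite{PS1}.

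The original proof follows a plan devised for the quantum Hall effect \cite{BES,ASS2} and carried out in higher even dimensions in \cite{PLB}. One writes the index as a trace, averages over $\omega$ and $\bm\xi$, and is left with an integral over $\mathbb R^d$. The main difficulty is to evaluate this integral. The answer is a geometric identity, due to Connes \cite{Con} for $d=2$. In \cite{PLB,PS1,PS2}, which extend a planar argument of Colin de Verdi\`ere, the integrand is split into the volumes of $d+1$ simplices. Each simplex is compared with a spherical sector, the differences are shown to be integrable and to cancel by symmetry, and the solid angles are added up. The recent work \cite{MS} adapts the index computation of \cite{PS2} to Kubo formulas with half-spaces. A second route \cite{BS,BR} avoids the identity, but relies on the semifinite local index formula. Symbols of lower regularity than those considered here are treated in \cite{SS} by means of non-commutative Besov spaces, and a perturbative derivation for gapped systems, starting from the spectral localizer, is found in \cite{JBG}.

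The proof below keeps the trace and the average, and then uses that $\widehat{\bm v}$ is the gradient of $|\bm v|$. In outline:

\begin{itemize}
\item[(i)] With $A_{\bm\xi}=E_{\bm\xi}-U^*E_{\bm\xi}U$, the index is the integral of $\EE\,\tr\langle\bm 0|A_{\bm\xi}^d|\bm 0\rangle$ over $\bm\xi\in\mathbb R^d$.

\item[(ii)] One has $A_{\bm\xi}=\frac12\,\bm\sigma\cdot\nabla G(\bm\xi)$ for $G(\bm\xi)=U^*[U,|\bm X+\bm\xi|\,]$. The Clifford trace therefore turns $A_{\bm\xi}^d\,d\bm\xi$ into a multiple of the exact form $(\dd G)^d$.

\item[(iii)] At infinity in the direction $\bm\theta$, the function $G$ tends to $\bm\theta\cdot U^*[U,\bm X]$. This is linear in $\bm\theta$, so that Stokes' theorem produces \eqref{Chern}.
\end{itemize}

Steps (ii) and (iii) will be performed on matrix elements, where they amount to the calculus exercise in Lemma~\ref{Jacobian}. It replaces the whole geometric argument. No simplices, solid angles or cancellations occur, and the decay of the determinant under the integral need not be examined. Neither $K$-theory nor cyclic cohomology is used.

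We have not found observation (ii) in the literature, but Stokes' theorem has been used in related computations. For $d=2$, Avron, Seiler and Simon \cite{ASS2} apply it to a second derivative of Connes' integral with respect to the vertices, and then integrate twice. For compactly supported smooth functions on $\mathbb R^d$, Langmann \cite{Lan} obtains the Chern character as a surface term from a symbol expansion and a separate vanishing lemma. Drouot \cite{Dro} uses Jacobians and Stokes' theorem to compare the Kubo formulas of different families of half-spaces. No novelty is claimed for step (i), which combines the averaging of \cite{BES,PLB,PS1} with arguments from \cite{AG} and \cite{ASS1}.

Section~\ref{Setting} collects the conventions and two elementary facts. Section~\ref{Proof} contains the entire proof of Theorem~\ref{Main}. Section~\ref{Sobolev} is not needed for it, and shows that the same argument gives the Sobolev version of the theorem, also established in \cite{PS1}.

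\section{Covariant operators and the Dirac phase}
\label{Setting}

The magnetic translation $V_{\bm a}$, $\bm a\in\mathbb Z^d$, is the shift $|\bm x\rangle\mapsto|\bm x+\bm a\rangle$ followed by multiplication with position dependent phases, whose values will not matter. Covariance of $U$ means that its matrix elements are measurable in $\omega$ and that $V_{\bm a}U_\omega V_{\bm a}^*=U_{T_{\bm a}\omega}$. In particular,
$$
w_U(\bm a)\;=\;\big(\EE\,|U_\omega(\bm x+\bm a,\bm x)|^{d+1}\big)^{\frac1{d+1}}
$$
does not depend on $\bm x$. As $|U_\omega(\bm x,\bm y)|\leq1$, condition \eqref{Co} makes $w_U$ decay exponentially. The central object is the difference of projections
\begin{equation}
\label{DefA}
A_{\omega,\bm\xi}\;=\;E_{\bm\xi}-U_\omega^*E_{\bm\xi}U_\omega\;=\;\tfrac12\,U_\omega^*[U_\omega,F_{\bm\xi}]\;.
\end{equation}
From $V_{\bm a}\bm XV_{\bm a}^*=\bm X-\bm a$ one gets
\begin{equation}
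\label{Cov}
V_{\bm a}E_{\bm\xi}V_{\bm a}^*\;=\;E_{\bm\xi-\bm a}\;,\qquad
V_{\bm a}A_{\omega,\bm\xi}V_{\bm a}^*\;=\;A_{T_{\bm a}\omega,\bm\xi-\bm a}\;.
\end{equation}
The traces over $\mathbb C^{2^m}$, over $\mathbb C^{2^m}\otimes\mathbb C^N$ and over $\mathcal H$ are written $\tr_\sigma$, $\tr$ and $\Tr$. Constants $C$ may change from line to line, but never depend on $\omega$ or $\bm\xi$.

The first elementary fact is that, for non-zero vectors $\bm v$ and $\bm v+\bm a$,
\begin{equation}
\label{Unit}
\big|\widehat{\bm v+\bm a}-\widehat{\bm v}\big|\;\leq\;2\;\frac{1+|\bm a|}{1+|\bm v|}\;.
\end{equation}
Indeed, the left side is at most $2$, and $|\bm v|\,(\widehat{\bm v+\bm a}-\widehat{\bm v})=\bm a+(|\bm v|-|\bm v+\bm a|)\,\widehat{\bm v+\bm a}$ has norm at most $2|\bm a|$. Adding the two bounds gives \eqref{Unit}. The second fact is
\begin{equation}
\label{Clifford}
\tr_\sigma\big((\bm\sigma\cdot\bm v_1)\cdots(\bm\sigma\cdot\bm v_d)\big)\;=\;2^m\kappa\,\det(\bm v_1,\ldots,\bm v_d)\;.
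\end{equation}
It suffices to check this on basis vectors. If some $\sigma_k$ does not occur in the product, conjugation by $\sigma_k$ reverses its sign because $d$ is odd, and both sides vanish. If all occur, the product is $\kappa$ times the signature of their order.

\vspace{.2cm}

\noindent {\bf Remark.} Some choice like \eqref{Orientation} is unavoidable, since $\bm\sigma\mapsto-\bm\sigma$ exchanges $E_{\bm\xi}$ with ${\bf 1}-E_{\bm\xi}$ and reverses the index. The value of $\kappa$ enters only in the last line of the proof, which shows that for either representation the index is $\kappa\,\imath^{-3m-2}\,\Ch_d(U)$. For the normalization $\kappa=\imath^m$ appearing in \cite{PS1}, and with the present sign convention for $\Ind$, this is $(-1)^{m+1}\Ch_d(U)$.
\hfill $\diamond$

\begin{example}
Let $d=N=1$ and $U|x\rangle=|x+1\rangle$. Then $U^*[U,X]=-{\bf 1}$ and $\Ch_1(U)=1$. By \eqref{Orientation} one has $\sigma_1=-1$, so $E_\xi$ projects onto the sites $x<-\xi$. The operator $E_\xi UE_\xi$ is surjective and its kernel is spanned by the rightmost of these sites. Its index is $1$ as well.
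\hfill $\diamond$
\end{example}

\section{Computing the index}
\label{Proof}

\subsection{Summability}

As in \cite{AG}, the Schatten norm $\|\cdot\|_p$ of a commutator is estimated one diagonal at a time. Note that $A_{\omega,\bm\xi}^{d+1}\geq0$, because $d+1$ is even.

\begin{proposition}
\label{Summability}
One has $\EE\,\Tr(A_{\omega,\bm\xi}^{d+1})\leq C$ for all $\bm\xi\in\mathbb R^d\setminus\mathbb Z^d$.
\end{proposition}

\begin{proof}
Put $p=d+1$. Let $K_{\bm a}$ be the $\bm a$-th diagonal of $[U_\omega,F_{\bm\xi}]$, namely the operator whose only non-zero matrix elements are
$$
K_{\bm a}(\bm x+\bm a,\bm x)\;=\;\bm\sigma\cdot\big(\widehat{\bm x+\bm\xi}-\widehat{\bm x+\bm a+\bm\xi}\big)\otimes U_\omega(\bm x+\bm a,\bm x)\;.
$$
It is a shift times a block diagonal operator, so \eqref{Unit} gives
$$
\EE\,\|K_{\bm a}\|_p^p\;\leq\;C\,(1+|\bm a|)^p\,w_U(\bm a)^p\sum_{\bm x\in\mathbb Z^d}(1+|\bm x+\bm\xi|)^{-p}\;.
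$$
The last sum is bounded in $\bm\xi$ since $p>d$. By Minkowski's inequality,
$$
\Big(\EE\,\Big(\sum_{\bm a}\|K_{\bm a}\|_p\Big)^p\,\Big)^{\frac1p}\;\leq\;C\sum_{\bm a}(1+|\bm a|)\,w_U(\bm a)\;<\;\infty\;.
$$
Thus $\sum_{\bm a}K_{\bm a}$ converges almost surely in Schatten norm. Comparing matrix elements, its sum is $[U_\omega,F_{\bm\xi}]=2\,U_\omega A_{\omega,\bm\xi}$, and the claim follows.
\end{proof}

\subsection{The index density}

Define the index density by
$$
n(\bm\xi)\;=\;\EE\;\tr\,\langle\bm 0|A_{\omega,\bm\xi}^d|\bm 0\rangle\;.
$$
Like $F_{\bm\xi}$, it is continuous on $\mathbb R^d\setminus\mathbb Z^d$. The first half of the next proof is the argument of \cite{ASS1} for a pair of projections, combined with the conditional trace of \cite{Con,Lan}.

\begin{proposition}
\label{Density}
The function $n$ is integrable. Almost surely, $E_{\bm\xi}U_\omega E_{\bm\xi}$ is Fredholm on $E_{\bm\xi}\mathcal H$ for all $\bm\xi\in\mathbb R^d\setminus\mathbb Z^d$, and its index is the integral of $n$ over $\mathbb R^d$.
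\end{proposition}

\begin{proof}
Fix $\omega$ and $\bm\xi$ such that $A^{d+1}$ is trace class, and drop the subscripts. Then $[U,E]$ is compact, so $EUE$ is Fredholm with parametrix $EU^*E$. As $A$ is a difference of two projections,
$$
\Ker(A-{\bf 1})=\{\psi: E\psi=\psi,\ EU\psi=0\}\,,\quad
\Ker(A+{\bf 1})=\{\psi: E\psi=0,\ EU\psi=U\psi\}\,.
$$
The first space is the kernel of $EUE$ in $E\mathcal H$, and $U$ maps the second onto the kernel of $EU^*E$. Hence the index is the trace of $A$ on $\Ker(A^2-{\bf 1})$.

Squaring $F-2A=U^*FU$ yields $FA+AF=2A^2$. For the self-adjoint operator $B=F-A$, this means
$$
AB+BA\;=\;0\;,\qquad A^2+B^2\;=\;{\bf 1}\;.
$$
In particular, $A^2$ commutes with $B$ and $F$. Consider the finite dimensional eigenspace of $A^2$ for an eigenvalue $\mu\in(0,1]$. If $\mu<1$, then $A$ and $B$ are invertible on it and anticommute, so both are traceless there, and so is $F=A+B$. If $\mu=1$, then $B=0$ and $F=A$ on it. Summing over $\mu$ gives $\Ind(EUE)=\Tr(FA^{d+1})$.

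Now multiply $2FA^2=A+FAF$ by the even power $A^{d-1}$ to get $2FA^{d+1}=A^d+FA^dF$. As $F$ acts on each site by an involution, it follows that $\tr\langle\bm x|FA^{d+1}|\bm x\rangle=\tr\langle\bm x|A^d|\bm x\rangle$. Therefore
\begin{equation}
\label{Sites}
\Ind(EUE)\;=\;\sum_{\bm x\in\mathbb Z^d}\tr\,\langle\bm x|A^d|\bm x\rangle\;,
\qquad
\sum_{\bm x\in\mathbb Z^d}\big|\tr\,\langle\bm x|A^d|\bm x\rangle\big|\;\leq\;\Tr(A^{d+1})\;.
\end{equation}
By Proposition~\ref{Summability}, this holds almost surely for each $\bm\xi$.

It remains to average. By \eqref{Unit}, $E_{\bm\xi}-E_{\bm\xi'}$ is multiplication by a matrix function vanishing at infinity, hence compact. So neither the Fredholm property nor the index of $E_{\bm\xi}U_\omega E_{\bm\xi}+{\bf 1}-E_{\bm\xi}$ depends on $\bm\xi$. The index is then $T$-invariant by \eqref{Cov}, and it is measurable by \eqref{Sites}. By ergodicity, it is almost surely equal to a constant $\nu$. Taking expectations in \eqref{Sites} and using \eqref{Cov} with $\bm a=-\bm x$, one finds
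$$
\nu\;=\;\sum_{\bm x\in\mathbb Z^d}n(\bm\xi+\bm x)\;,\qquad
\sum_{\bm x\in\mathbb Z^d}|n(\bm\xi+\bm x)|\;\leq\;C\;.
$$
Integration over $\bm\xi\in(0,1)^d$ finishes the proof.
\end{proof}

\subsection{The Chern number as a boundary term}

Theorem~\ref{Main} follows from Proposition~\ref{Density} and the next statement.

\begin{theorem}
\label{Local}
One has $\int_{\mathbb R^d}d\bm\xi\;n(\bm\xi)=\Ch_d(U)$.
\end{theorem}

\begin{proof}
Both sides will be expanded over the lattice loops
$$
\gamma\;=\;(\bm x_0,\bm y_1,\bm x_1,\ldots,\bm y_d,\bm x_d)\;,\qquad \bm x_0=\bm x_d=\bm 0\;,
$$
with the weights
$$
W(\gamma)\;=\;\EE\;\tr_N\prod_{j=1}^dU_\omega^*(\bm x_{j-1},\bm y_j)\,U_\omega(\bm y_j,\bm x_j)\;.
$$
Let $|\gamma|$ be the largest norm of a vertex. Some step of $\gamma$ has length at least $|\gamma|/d$. Using \eqref{Co} for this step and the bound $1$ for the others, the expected norm of the product is at most $Ce^{-\lambda|\gamma|/d}$. This justifies all rearrangements in \eqref{LoopCh} and \eqref{LoopN} below, and it gives
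\begin{equation}
\label{Moment}
\sum_\gamma\,(1+|\gamma|)^d\,|W(\gamma)|\;<\;\infty\;.
\end{equation}

For any function $f$ on $\mathbb Z^d$,
$$
\langle\bm x'|U_\omega^*[U_\omega,f(\bm X)]|\bm x\rangle\;=\;\sum_{\bm y}\big(f(\bm x)-f(\bm y)\big)\,U_\omega^*(\bm x',\bm y)\,U_\omega(\bm y,\bm x)\;.
$$
Insert this in \eqref{Chern}. The sum over permutations forms a determinant:
\begin{equation}
\label{LoopCh}
\Ch_d(U)\;=\;\frac{\imath^{\,3m+2}\,\pi^m}{d!!}\;\sum_\gamma W(\gamma)\,\det\big(\bm x_j-\bm y_j\big)_{j=1}^d\;.
\end{equation}
Insert it likewise in the $d$-th power of \eqref{DefA}. This time the determinant comes from \eqref{Clifford}:
\begin{equation}
\label{LoopN}
n(\bm\xi)\;=\;\frac{\kappa}{2^{m+1}}\;\sum_\gamma W(\gamma)\,\det\big(\widehat{\bm\xi+\bm x_j}-\widehat{\bm\xi+\bm y_j}\big)_{j=1}^d\;.
\end{equation}
The determinants in \eqref{LoopN} are bounded by $2^d$, so the series can be integrated term by term over $|\bm\xi|\leq R$. By Lemma~\ref{Jacobian} below and \eqref{Moment}, dominated convergence applies to the sum over $\gamma$ as $R\to\infty$. Since $n$ is integrable, the result is
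$$
\int_{\mathbb R^d}d\bm\xi\;n(\bm\xi)\;=\;\frac{\kappa\,\Vol(\mathfrak B)}{2^{m+1}}\;\sum_\gamma W(\gamma)\,\det\big(\bm x_j-\bm y_j\big)_{j=1}^d\;,
$$
where $\mathfrak B$ is the unit ball of $\mathbb R^d$. As $\Vol(\mathfrak B)=2^{m+1}\pi^m/d!!$ and $\kappa=\imath^{\,3m+2}$, this is \eqref{LoopCh}.
\end{proof}

\begin{lemma}[Jacobian identity]
\label{Jacobian}
For $\bm x_1,\bm y_1,\ldots,\bm x_d,\bm y_d\in\mathbb R^d$ of norm at most $L$, and $R>0$, set
$$
I_R\;=\;\int_{|\bm\xi|\leq R}d\bm\xi\;\det\big(\widehat{\bm\xi+\bm x_j}-\widehat{\bm\xi+\bm y_j}\big)_{j=1}^d\;.
$$
Then $|I_R|\leq C(1+L)^d$ with $C$ depending only on $d$, and
$$
\lim_{R\to\infty}I_R\;=\;\Vol(\mathfrak B)\,\det\big(\bm x_j-\bm y_j\big)_{j=1}^d\;.
$$
\end{lemma}

\begin{proof}
Substitute $\bm\xi=R\bm\theta$ and consider the differences of distances
$$
g_j(\bm\theta)\;=\;|R\bm\theta+\bm x_j|-|R\bm\theta+\bm y_j|\;,\qquad
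\nabla g_j(\bm\theta)\;=\;R\,\big(\widehat{R\bm\theta+\bm x_j}-\widehat{R\bm\theta+\bm y_j}\big)\;.
$$
The integrand becomes the Jacobian of $(g_1,\ldots,g_d)$. By Stokes' theorem,
\begin{equation}
\label{Stokes}
I_R\;=\;\int_{\mathfrak B}\dd g_1\wedge\cdots\wedge\dd g_d\;=\;\int_{\partial\mathfrak B}g_1\,\dd g_2\wedge\cdots\wedge\dd g_d\;.
\end{equation}
To justify this at the finitely many singular points, replace $|\cdot|$ by $(|\cdot|^2+\epsilon)^{1/2}$ and let $\epsilon\downarrow0$. The functions converge uniformly, and their gradients converge boundedly away from those points.

On $\partial\mathfrak B$ one has $|g_j|\leq2L$, and $|\nabla g_j|\leq4(1+L)$ by \eqref{Unit} with $\bm v=R\bm\theta$. This proves the bound. For the limit, put $\bm z_j(t)=t\bm x_j+(1-t)\bm y_j$ and write
$$
g_j(\bm\theta)\;=\;\int_0^1dt\;(\bm x_j-\bm y_j)\cdot\frac{\bm\theta+\bm z_j(t)/R}{|\bm\theta+\bm z_j(t)/R|}\;.
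$$
As $R\to\infty$, the restriction of $g_j$ to $\partial\mathfrak B$ thus converges in $C^1$ to the restriction of the linear function $\ell_j(\bm\theta)=(\bm x_j-\bm y_j)\cdot\bm\theta$. Only these restrictions enter the right side of \eqref{Stokes}. Using Stokes' theorem once more,
$$
\lim_{R\to\infty}I_R\;=\;\int_{\partial\mathfrak B}\ell_1\,\dd\ell_2\wedge\cdots\wedge\dd\ell_d\;=\;\int_{\mathfrak B}\dd\ell_1\wedge\cdots\wedge\dd\ell_d\;,
$$
and the last integrand is the constant $\det(\bm x_j-\bm y_j)_{j=1}^d$.
\end{proof}

\noindent {\bf Remark.} The lemma does not require $d$ to be odd. For $\bm y_j=\bm x_{j+1}$ and $\bm x_{d+1}=\bm 0$, the limit formula is the determinant form of the geometric identities in \cite{PLB,PS1}, and for $d=2$ it is Connes' area formula \cite{Con}.
\hfill $\diamond$

\section{The index theorem under a Sobolev condition}
\label{Sobolev}

In \cite[Theorem~5.1]{PS1}, condition \eqref{Co} is relaxed to $\sum_{\bm a}(1+|\bm a|)^{d+1}w_U(\bm a)<\infty$. The above proof covers this case too, with one power to spare, once the loops are shortened from $2d$ to $d+1$ steps. For a bounded covariant family $f$, set
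$$
\|f\|'\;=\;\sum_{\bm a\in\mathbb Z^d}(1+|\bm a|)^d\,w_f(\bm a)\;.
$$

As in \cite{PS1}, formula \eqref{Chern} is now read in the non-commutative $L^p$-spaces of the finite trace $\mathcal T(f)=\EE\,\tr_N f_\omega(\bm 0,\bm 0)$. They have the norms $\mathcal T(|f|^p)^{1/p}$ and obey H\"older's inequality $\|fg\|_{L^r}\leq\|f\|_{L^p}\|g\|_{L^q}$ for $\frac1r=\frac1p+\frac1q$. The $\bm a$-th diagonal $f^{(\bm a)}$ of $f$ has $L^{d+1}$-norm at most $N\,w_f(\bm a)$. Hence, if $\|f\|'<\infty$, the series
\begin{equation}
\label{Diagonals}
f\;=\;\sum_{\bm a}f^{(\bm a)}\;,\qquad [f,X_k]\;=\;-\sum_{\bm a}a_k\,f^{(\bm a)}
\end{equation}
converge absolutely in $L^{d+1}$, and this gives a meaning to \eqref{Chern}. Under \eqref{Co} they converge in every $L^p$ with $p<\infty$, and one recovers the value \eqref{LoopCh}.

\begin{theorem}
The conclusion of Theorem~\ref{Main} holds for every covariant family of unitaries with $\|U\|'<\infty$. Moreover, $\Ch_d$ is constant along any path of such families which is continuous for $\|\cdot\|'$.
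\end{theorem}

\begin{proof}
Propositions~\ref{Summability} and \ref{Density} only used that $\sum_{\bm a}(1+|\bm a|)\,w_U(\bm a)$ is finite, so they remain valid. For Theorem~\ref{Local}, start from the Leibniz rule
$$
U^*[U,Y]\;=\;-\,[U^*,Y]\,U\;,\qquad Y\in\{F_{\bm\xi},X_1,\ldots,X_d\}\;.
$$
It is evident for the bounded operator $F_{\bm\xi}$. For $X_k$, multiplying the series \eqref{Diagonals} shows that the two sides differ by $-\sum_{\bm a}a_k(U^*U)^{(\bm a)}=0$. Applying the rule to every second factor gives
$$
\prod_{j=1}^dU^*[U,Y_j]\;=\;(-1)^m\,U^*[U,Y_1]\,[U^*,Y_2]\,[U,Y_3]\cdots[U,Y_d]\;.
$$
Expand the right side over the loops $\gamma=(\bm 0,\bm y_1,\ldots,\bm y_d,\bm 0)$, with the weights
$$
W(\gamma)\;=\;(-1)^m\;\EE\;\tr_N\big(U_\omega^*(\bm 0,\bm y_1)\,U_\omega(\bm y_1,\bm y_2)\,U_\omega^*(\bm y_2,\bm y_3)\cdots U_\omega(\bm y_d,\bm 0)\big)\;.
$$
If $\bm a_0,\ldots,\bm a_d$ are the steps of $\gamma$, H\"older's inequality on $\Omega$ bounds the expected norm of this product by $\prod_iw_U((-1)^i\bm a_i)$. Also $1+|\gamma|\leq\prod_i(1+|\bm a_i|)$. Hence the expansions converge absolutely, and the sum in \eqref{Moment} is at most $N(\|U\|')^{d+1}$. They yield \eqref{LoopCh} and \eqref{LoopN} with $\bm x_j=\bm y_{j+1}$ for $j<d$ and $\bm x_d=\bm 0$. The rest of the proof of Theorem~\ref{Local} is unchanged.

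The same estimate shows that \eqref{LoopCh} is now a $(d+1)$-linear form in $U^*,U,\ldots,U^*,U$ which is bounded for $\|\cdot\|'$. As this norm is invariant under taking adjoints, $\Ch_d$ is continuous along the path. Being an integer, it is constant.
\end{proof}

\end{document}
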